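# Cartier integration in all categorical dimensions, and its converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We define shifted Poisson structures on an arbitrary symmetric monoidal dg category. For n ≥ 2 we integrate them, to all orders, to $E_n$-monoidal structures. We also prove the converse: for n ≥ 3 every $E_n$-monoidal dg category arises in this way, and for n = 2 every braided deformation does. For cochain 2-categories we give explicit formulas that solve the integration problem for infinitesimal 2-braidings, and we prove Kemp's conjecture that the Drinfeld–Kohno 2-algebra is acyclic.

## 1. Introduction

Throughout, $\Bbbk$ is a field of characteristic zero, complexes are cohomologically graded, and $\Phi$ is a Drinfeld associator over $\Bbbk$.

### Previous results

Drinfeld [Dr] and Cartier [Ca] showed that an infinitesimal braiding $t$ on a linear symmetric monoidal category, with symmetry $\gamma$, integrates to a braided structure. Its associator is $\Phi(ht_{12},ht_{23})$ and its braiding is $\gamma e^{ht/2}$. Drinfeld also proved a converse for quasi-Hopf deformations of enveloping algebras.

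Cirio and Faria Martins [CM1, CM2] introduced infinitesimal 2-braidings. Progress on integrating them has been as follows.

- Kemp, Laugwitz and Schenkel [KLS] obtained them from 2-shifted Poisson structures, treated order $h$, and posed the all-orders problem.
- Kemp [K1] solved the problem to order $h^2$ for coherent totally symmetric $t$. He proved coherence for the examples coming from $L_\infty$-algebras in [K3].
- Over $\mathbb C$, Kemp constructed all-order hexagonators and proved the Breen axiom [K2], then constructed a pentagonator [K4]. The full set of axioms was conditional on his Conjecture 1.6 in [K4].

For dg categories, [CPTVV] quantizes perfect complexes on a shifted Poisson derived Artin stack. The papers [To2, Ch] study $E_n$-monoidal deformation theory, with applications to quotient stacks and to $\mathrm{Rep}(G)$. I know of no integration or classification theorem in terms of infinitesimal braidings for general dg categories.

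### New results

An *n-Poisson category* is a symmetric strict monoidal dg category with brackets $t_2,t_3,\dots$ whose arguments are objects or morphisms. The brackets are derivations in each argument and satisfy the $L_\infty$ identities (Definition 4.1). For n = 2 this recovers infinitesimal braidings on linear categories, and coherent totally symmetric strict infinitesimal 2-braidings on cochain 2-categories.

Let $R$ be a commutative $\Bbbk$-algebra and $S$ a set. An *S-PROP* is a symmetric strict monoidal dg category whose monoid of objects is free on $S$. We use three ∞-categories.

- $\mathbf{Cat}_R$ consists of small $R$-linear dg categories up to quasi-equivalence.
- $\mathbf{Pois}_{n,S}(R)$ consists of $R$-linear n-Poisson $S$-PROPs up to quasi-isomorphism.
- $\mathbf{Alg}_{P,S}(R)$, for an operad $P$, consists of $P$-algebras in $\mathbf{Cat}_R$ with an $S$-indexed family of objects, such that every object is equivalent to a tensor product of these.

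**Theorem A.**

1. *(Integration.) Let $C$ be an n-Poisson category. Then $C$ has a functorial $E_n$-monoidal deformation with underlying category $C[h]$ if n ≥ 3, and $C[h]/h^N$, compatibly for all $N$, if n = 2. For n = 2 it induces Cartier's structure on $H^0$. For n ≥ 3 the fundamental class of $E_n(2)\simeq S^{n-1}$ acts on $X\otimes Y$ by the class of $h\,t_2(X,Y)$.*
2. *(Converse, n ≥ 3.) Setting $h=1$ gives an equivalence $\mathbf{Pois}_{n,S}(R)\simeq\mathbf{Alg}_{E_n,S}(R)$.*
3. *(Converse, n = 2.) Let $C$ be an $S$-PROP over $\Bbbk$, and let $R$ be Artin local with residue field $\Bbbk$. The space of deformations of $(C,t=0)$ in $\mathbf{Pois}_{2,S}(R)$ is equivalent to the space of deformations of $C$ in $\mathbf{Alg}_{E_2,S}(R)$. The deformation in (1) corresponds to the brackets $h^{p-1}t_p$.*

One may take $S$ to be the set of all objects. So (2) covers every small $E_n$-monoidal dg category, and (3) covers every braided deformation. No rigidity, finiteness or boundedness is assumed.

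In dimension two we have explicit formulas, with a proof that uses no ∞-categories.

**Theorem B.** *Let $t$ be a totally symmetric strict infinitesimal 2-braiding on a symmetric strict monoidal cochain 2-category $C$. The associator $\Phi(ht_{12},ht_{23})$ and braiding $\gamma e^{ht/2}$ extend to a braided strictly unital monoidal structure on $C[[h]]$, with pentagonator and hexagonators divisible by $h^2$, if and only if $t$ is coherent. In that case (3.1) gives such an extension.*

**Theorem C** (Kemp's conjecture). *The Drinfeld–Kohno 2-algebra $\partial:M_r\to F_r$, presented in Section 2, has $\ker\partial=0$ for every $r$.*

Several ideas are borrowed. The operadic view of associators and infinitesimal braidings comes from [BN, F2, CR]. Letting a Poisson operad act on a bar construction goes back to Fresse and Tamarkin [F1, Ta]. The one-object case $S=\varnothing$ of Theorem 6.1 is a form of the Poisson additivity theorem of Safronov and Rozenblyum [Sa]. Formality of $E_n$ [FW] is an input.

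## 2. Proof of Kemp's conjecture

Let $\mathfrak t_n(r)$ be the graded Lie algebra with generators $t_{ij}=(-1)^nt_{ji}$ of degree $2-n$, for $1\le i\ne j\le r$, and relations
$$[t_{ij},t_{kl}]=0,\qquad \rho_{ij,k}:=[t_{ij},t_{ik}+t_{jk}]=0$$
for distinct indices. Put $A_n(r)=U\mathfrak t_n(r)$. Bracketed indices denote sums, as in $t_{(12)3}=t_{13}+t_{23}$. The $A_n(r)$ form an operad in algebras, with $a\circ_ib=\Delta_i(a)\,b$. Here $\Delta_i$ replaces the index $i$ by the bracketed block of indices of $b$.

We use the following classical fact ([Ko]; [F2, §II.14.1]).

**(K)** *The algebra $A_n(r)$ is Koszul, with dual coalgebra $e_n(r)=H_*(\mathrm{Conf}_r\mathbb R^n)$. That is, the canonical map from the cobar construction, $\Omega e_n(r)\to A_n(r)$, is a quasi-isomorphism.*

Now take n = 2. Let $F_r$ be the algebra generated by the $t_{ij}$ subject only to $[t_{ij},t_{kl}]=0$. Let $I_r$ be its ideal generated by the $\rho_{ij,k}$.

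Let $V$ be the span of the $t_{ij}$, and let $\mathrm{Rel}\subset V\otimes V$ be the span of both kinds of relation. Introduce symbols $\ell_{ij,k}=\ell_{ji,k}$ with $\ell_{ij,k}+\ell_{jk,i}+\ell_{ki,j}=0$. These are exactly the linear relations among the $\rho_{ij,k}$. Hence there is a linear map $\lambda$ on $\mathrm{Rel}$ with
$$\lambda(\rho_{ij,k})=\ell_{ij,k},\qquad\lambda([t_{ij},t_{kl}])=0.$$
Call $(x,y,z)\in V^3$ a *commuting triple* if its pairwise commutators lie in $\mathrm{Rel}$. For such a triple put
$$\langle x,y,z\rangle=[x,\lambda[y,z]]+[y,\lambda[z,x]]+[z,\lambda[x,y]].$$

The Drinfeld–Kohno 2-algebra is the $F_r$-bimodule $M_r$ generated by the $\ell_{ij,k}$, with $\partial\ell_{ij,k}=\rho_{ij,k}$, subject to the following relations.

- The Peiffer identity $(\partial m)m'=m(\partial m')$ holds.
- $[t_{ab},\ell_{ij,k}]=0$ for five distinct indices.
- For any four indices, written $1<2<3<4$, the expression $\langle x,y,z\rangle$ vanishes on the six triples
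$$
\begin{gathered}
(t_{23},t_{1(23)},t_{(123)4}),\quad (t_{34},t_{2(34)},t_{1(234)}),\quad (t_{12},t_{(12)3},t_{(123)4}),\\
(t_{23},t_{(23)4},t_{1(234)}),\quad (t_{12},t_{34},t_{(12)(34)}),\quad (t_{13},t_{24},t_{(13)(24)}).
\end{gathered}\tag{2.1}
$$

With $\mathcal L_{ijk}=\ell_{ij,k}$ and $\mathcal R_{ijk}=\ell_{jk,i}$, these are the six relations of Cirio and Faria Martins, in the order of [K4, §1].

**Proof of Theorem C.** Let $T=T(V)$, and let $J\subset T$ be the ideal generated by $\mathrm{Rel}$. By (K), $H^{-1}\Omega e_2(r)=0$. This says that the kernel of $T\otimes\mathrm{Rel}\otimes T\to J$ is generated by the Peiffer elements and by
$$V_3=(V\otimes\mathrm{Rel})\cap(\mathrm{Rel}\otimes V),$$
embedded as the difference of its two inclusions. Moreover $\dim V_3$ is the third Betti number of $\mathrm{Conf}_r\mathbb R^2$, namely
$$6\tbinom r4+20\tbinom r5+15\tbinom r6 .$$

The antisymmetrization of a commuting triple lies in $V_3$. Consider the following triples:

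- the six triples (2.1), for each set of four indices;
- the triples $(t_{ab},t_{ij},t_{(ij)k})$, two for each splitting of five indices as $\{a,b\}\sqcup\{i,j,k\}$;
- the triples $(t_{ab},t_{cd},t_{ef})$, one for each splitting of six indices into pairs.

Their number is $\dim V_3$. Different index sets and different splittings involve disjoint sets of monomials, and the two triples attached to a splitting are independent.

To see that the six triples (2.1) are independent, keep only the terms of $\langle x,y,z\rangle$ containing $L=\ell_{23,4}$ or $R=\ell_{34,2}$. These are, in order,
$$-[t_{1(23)},L],\quad[t_{1(234)},R],\quad[t_{12},L],\quad[t_{1(234)},L],\quad[t_{12},R],\quad-[t_{13},L+R].$$
They are independent in the free bimodule. So our triples give a basis of $V_3$.

The bimodule map $T\otimes\mathrm{Rel}\otimes T\to M_r$ induced by $\lambda$ kills this basis and the Peiffer elements, by the defining relations of $M_r$. It therefore factors through $J$. It also kills the ideal generated by the $[t_{ij},t_{kl}]$, so it descends to a bimodule map $I_r\to M_r$ with $\rho_{ij,k}\mapsto\ell_{ij,k}$. This map is inverse to $\partial:M_r\to I_r$. ∎

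## 3. Proof of Theorem B

We use the conventions of [K1]. A cochain 2-category is a dg category with Hom complexes in degrees −1 and 0. A pseudonatural transformation $\xi$ has components $\xi_X$ of degree 0 and $\xi_f$ of degree −1. Suppressing the functors, they satisfy
$$\partial\xi_f=f\xi-\xi f,\qquad \xi_{\partial q}=q\xi-\xi q,\qquad\xi_{f'f}=\xi_{f'}f+f'\xi_f .$$
Composition is given by $(\theta\xi)_f=\theta_f\xi+\theta\xi_f$.

A totally symmetric strict infinitesimal 2-braiding is a pseudonatural $t:\otimes\Rightarrow\otimes$ with
$$t_{12}=t_{21},\qquad t_{(12)3}=t_{13}+t_{23},\qquad t_{\gamma,Y}=0,$$
where $t_{f,Y}=t_{f\boxtimes1_Y}$. Put $\mathcal L_{12,3}=t_{t_{X_1X_2},X_3}$. Then $t$ is *coherent* if $\mathcal L_{12,3}+\mathcal L_{23,1}+\mathcal L_{31,2}=0$. A *symmetry* is a composite of morphisms $1\otimes\gamma\otimes1$.

Assume that $t$ is coherent. Then $F_r$ acts on the $r$-fold tensor product by pseudonatural endomorphisms, and $\mathcal L_{ij,k}$ is a modification $\rho_{ij,k}\Rrightarrow0$ [K1, §5].

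These modifications satisfy the relations of $M_r$. The Peiffer identity holds for degree reasons, disjoint commutation is the interchange law, and the six relations are [CM2, Theorems 21 and 22], reproved in [K4, §1]. Since $M_r\cong I_r$, we obtain an $F_r$-bimodule map
$$x\in I_r\ \longmapsto\ \big(\kappa(x):x\Rrightarrow0\big),\qquad\kappa(\rho_{ij,k})=\mathcal L_{ij,k}.$$

**Lemma 3.1.**

(a) *The map $\kappa$ commutes with permuting variables, adding a variable, and substituting a possibly empty tensor product for a variable.*

(b) *Let $a\in F_p$ and $b\in F_q$. The homotopy component of $a$ at the morphism that is $b$ in slot $i$ and the identity elsewhere equals $\kappa([b,\Delta_ia])$. The homotopy components of $a$ at symmetries vanish.*

*Proof.* Strictness, total symmetry and the product rule give $t_{g,Y}=0$ for every symmetry $g$. Write $t_{uv}=g^{-1}(t\otimes1)g$ on $X_1\cdots X_q$. Strictness then gives
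$$t_{t_{uv},X_{q+1}}=\mathcal L_{uv,q+1}.$$
This identity and strictness show that $\mathcal L_{12,3}$ is additive under tensor products in each variable, and in particular vanishes on the unit object. The element $\rho_{12,3}$ is additive in the same way in $F_4$, because disjoint chords commute. This proves (a) on bimodule generators, which suffices.

Both sides of (b) are derivations in $a$ and in $b$, so we may take $a$ and $b=t_{uv}$ to be generators. If $a$ does not involve $i$, both sides vanish. If $a=t_{ij}$, then $[b,\Delta_ia]=\rho_{uv,j}$ and the displayed identity applies. ∎

Write $\Phi_{ijk}=\Phi(ht_{ij},ht_{jk})$ and $q_{ij}=e^{ht_{ij}/2}$. Drinfeld's pentagon and hexagon equations say that the following arguments of $\kappa$ lie in $I_r[[h]]$. Define
$$
\begin{aligned}
\Pi&=\kappa\big(\Phi_{234}\Phi_{1(23)4}\Phi_{123}-\Phi_{12(34)}\Phi_{(12)34}\big),\\
\mathcal H^L&=\gamma_{1(23)}\,\kappa\big(\Phi_{231}q_{1(23)}\Phi_{123}-q_{13}\Phi_{213}q_{12}\big),\\
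\mathcal H^R&=\gamma_{(12)3}\,\kappa\big(\Phi_{312}^{-1}q_{(12)3}\Phi_{123}^{-1}-q_{13}\Phi_{132}^{-1}q_{23}\big).
\end{aligned}\tag{3.1}
$$
These modifications have the required sources and targets.

We check the axioms as equalities of pasting diagrams [SP, Appendix C]. Fix objects $X_1,\dots,X_r$. A *formal arrow* between two orderings of them is an element $a\in F_r[[h]]$. It represents the component of $a$, composed with the symmetries to and from the standard order. If $a-b\in I_r[[h]]$, then $\kappa(a-b)$, composed with the same symmetries, is the *canonical 2-cell* $a\Rightarrow b$.

Canonical cells are closed under composition and reversal because $\kappa$ is linear. They are closed under whiskering because $\kappa$ is a bimodule map. Hence they are closed under taking inverses and mates. By Lemma 3.1(a), they are closed under tensoring with objects and substituting tensor products.

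The cells (3.1) are canonical by definition. By Lemma 3.1(b), so are the pseudonaturality cells of the associator, the braiding and their inverses at formal arrows. Interchange cells are identities between equal formal arrows.

These are all the faces of the associahedron, the two tetrahedra, the hexahedron and the Breen polytope. In each axiom, both sides are therefore canonical cells with the same formal source and target. So they are equal.

For the unit axioms, note that $\Phi(x,0)=\Phi(0,y)=1$. Thus the associator is trivial when one variable is the unit, and deleting a variable makes the argument of $\kappa$ in $\Pi$ zero in $F_3[[h]]$. This proves sufficiency.

For necessity, let $x$ and $y$ be the $h^2$-coefficients of any left and right hexagonators, with the symmetries removed. The $h^2$-coefficient of the Breen axiom is
$$\tfrac14(\mathcal L_{12,3}+\mathcal L_{23,1})+(x_{132}-x_{123})+(y_{213}-y_{123})=0 .$$
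Summing over all permutations gives coherence. ∎

The same argument gives the coboundary syllepsis, which [K1] verifies to order $h^3$.

**Corollary 3.2.** *Suppose also that $T:t\Rrightarrow0$ is a modification with $T_{12}=T_{21}$ and $T_{(12)3}=T_{13}+T_{23}$. Then $\gamma\,\frac{2\sinh(ht/2)}{t}\,T$ is a symmetric syllepsis for (3.1).*

*Proof.* Send a nonempty monomial in the $t_{ij}$ to the same monomial with one letter $t_{ij}$ replaced by $T_{ij}$. By the Peiffer identity, the choice of letter is irrelevant. This defines a bimodule map on the augmentation ideal of $F_r$ that satisfies Lemma 3.1(a). It extends $\kappa$, because $\mathcal L_{12,3}=[t_{12},T_{13}+T_{23}]$. The proposed syllepsis is the canonical cell $\gamma e^{ht/2}\Rightarrow\gamma e^{-ht/2}$ for this extension. Its axioms again compare parallel canonical cells. ∎

## 4. Poisson categories

Let $C$ be a symmetric strict monoidal dg category, and let $s$ denote the shift of degree −1. The bar construction $BC$ is the dg cocategory spanned by *words* $[f_j|\cdots|f_1]$ of composable morphisms of $sC$. Words of length zero are objects, and identities are allowed as letters. The differential is $d+\delta$, where $d$ comes from the differential of $C$ and $\delta$ from composition. Shuffling and tensoring give maps $\mu_r:BC^{\otimes r}\to BC$ for $r\ge0$.

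An *r-cochain* $x$ assigns to words $w_i$ from $X_i$ to $Y_i$, multilinearly, an element
$$x(w_1,\dots,w_r)\in sC(X_1\cdots X_r,\ Y_1\cdots Y_r).$$
We always require *equivariance*. This means that if each $w_i$ is conjugated by symmetries, one for each object along it, then the value is conjugated by the tensor products of the symmetries at the two ends.

Cochains are the corestrictions of coderivations along $\mu_r$, so they carry differentials $d$ and $\delta$. After desuspension they form a dg algebra $\mathcal N(r)$ under the cup product. The symmetric group $\mathfrak S_r$ acts by permuting the arguments and conjugating the value by the corresponding symmetries.

A cochain $x$ is a *multiderivation* if it satisfies two conditions.

- **(M1)** Both $x$ and $\delta x$ vanish when some argument has length at least two. Equivalently, $x$ is a function of objects and morphisms that is a derivation of composition in each variable.
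- **(M2)** In each variable, with tensor factors put in place by symmetries,
$$x(X\otimes Y)=x(X)\otimes1+1\otimes x(Y),\qquad x(f\otimes1)=x(f)\otimes1,\qquad x(1\otimes f)=1\otimes x(f).$$

**Definition 4.1.** An *n-Poisson structure* on $C$ is a sequence of multiderivations $t_p$, for $p\ge2$, of arity $p$ and degree $1-n(p-1)$, such that $t_p^\sigma=\mathrm{sgn}(\sigma)^nt_p$ and
$$(d+\delta)t_p+\sum_{\substack{a+b=p+1\\a,b\ge2}}\ \sum_{\sigma}\mathrm{sgn}(\sigma)^n(-1)^{nb(a-1)}\,t_a\big(t_b(-,\dots,-),-,\dots,-\big)^\sigma=0. \tag{4.1}$$
Here $\sigma$ runs over the $(b,a-1)$-unshuffles.

**Example 4.2.** Let $C$ be a cochain 2-category and n = 2. For degree reasons, only $t_2(X,Y)$, $t_2(f,Y)$ and $t_2(X,f)$ with $|f|=0$ can be nonzero. Equation (4.1) is pseudonaturality for $p=2$ and coherence for $p=3$. Condition (M2) is strictness, and equivariance is $t_{\gamma,Y}=0$. So we recover exactly the notion of Section 3. For n = 3 we obtain the infinitesimal syllepses of [K1] that satisfy $T_{21}=-T_{12}$.

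**Example 4.3.** Let $\mathcal O$ be a cdga with an n-shifted Poisson structure given by multiderivations $\pi_p$, as in [KLS, Me]. Regard the $\pi_p$ as operations on $s\mathcal O$. Let $C$ be the category of finitely generated semi-free $\mathcal O$-modules with bases. Its objects are matrices $a$ of degree one with $da+a^2=0$.

Put $\hat w=sa$ for an object and $\hat w=sf$ for a morphism. Define
$$t_p(w_1,\dots,w_p)=\pi_p(\hat w_1,\dots,\hat w_p),$$
applying $\pi_p$ to the entries and tensoring the matrix units. Equivariance and (M2) follow from $\Bbbk$-linearity, and (M1) from the Leibniz rule.

The bar differential is the Taylor expansion of the vector field $b\mapsto db+b^2$ at the points $a$, and $t_p$ is the Taylor expansion of $\pi_p(b_1,\dots,b_p)$. In $(d+\delta)t_p$, the terms coming from $b^2$ cancel by the Leibniz rule. So (4.1) is the Maurer–Cartan equation for $\pi$, applied entrywise. Thus $C$ is n-Poisson. The structure passes to the truncation to degrees −1 and 0, where for n = 2 Theorem B applies.

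### A Hopf operad acting on BC

Let $\mathcal H(r)=B\mathcal N(r)$, and let $K$ be a connected conilpotent dg coalgebra. Coalgebra maps $K\to\mathcal H(r)$ correspond to twisting cochains $K\to\mathcal N(r)$. These in turn correspond to cocategory maps
$$K\otimes BC^{\otimes r}\to BC$$
that extend $\mu_r$ and have equivariant corestriction.

Such maps are closed under substitution, so by Yoneda $\mathcal H$ is an operad in coalgebras. It is a symmetric operad. Compatibility with permutations of the outer operation is immediate. Permuting an inner operation conjugates its output word by symmetries, which the outer operation respects by equivariance. The primitive elements of $\mathcal H(r)$ are exactly the $r$-cochains.

Let $\mathcal P$ be the dg operad of unital cdgas equipped with multiderivations $l_p$ having the degrees, symmetries and identities of Definition 4.1, without $\delta$. We have $\mathcal P=\mathrm{Com}\circ\mathcal F$, where $\mathcal F$ is the shifted $L_\infty$ operad, freely generated by the $l_p$. Hence $\mathcal P\to e_n$ is a quasi-isomorphism (cf. [Me]).

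Polyderivations on different factors of a tensor product have zero Schouten bracket. So $\mathcal P$ is a Hopf operad, in which the product is group-like and the $l_p$ are primitive. Give $l_p$ weight $p-1$. Then each $\mathcal P(r)$ is a connected weight-graded coalgebra. Let $J_p=-dl_p$ be the quadratic sum in (4.1). It is primitive and satisfies the Leibniz rule, because $l_p$ does.

**Proposition 4.4.** *Multiderivations $t_p$ with the given degrees and symmetries define a map of graded Hopf operads $\mathcal P\to\mathcal H$, sending the product to $\mu_2$ and $l_p$ to $t_p$. It commutes with differentials if and only if (4.1) holds.*

*Proof.* Both sides of the Leibniz relation in $\mathcal H$ are primitive, and as an equation of cochains it is (M2). So the operad map exists. It preserves coproducts because it does so on generators. The image of $J_p$ is therefore primitive, and equals its component of bar length one. By (M1), this component is the sum in (4.1). ∎

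## 5. Integration

We use two standard pieces of homotopy theory.

First, $\mathbf{Cat}_R$ is presentably symmetric monoidal. It has localizations $D[W^{-1}]$, and the dg category of functors out of $D[W^{-1}]$ is the full subcategory of those functors out of $D$ that invert $W$ [To1, H1].

Second, we use the formal theory of operads in a presentably symmetric monoidal ∞-category [CH, H2, Ze]. Algebra structures are operad maps to the endomorphism operad. Sifted colimits of algebras are computed on underlying objects. Colimit-preserving symmetric monoidal functors preserve free algebras and colimits of algebras.

Write $A=A_n$, and regard each $A(r)$ as a dg category with one object. We have operad maps $\mathrm{Com}\to A\to\mathrm{Com}$. We give the constructions over $\Bbbk$. They apply unchanged over $R$ to categories with cofibrant Hom complexes.

A *marked cocategory* is a dg cocategory with a set of closed primitive endomorphisms of degree −1. We use only cocategories with an auxiliary nonnegative grading, such as length or weight. Its zeroth piece must be spanned by the objects, the coproduct must preserve it, and the differential must not raise it. In $K\otimes K'$, we mark the products of a marked element with an object. In $BC$, we mark the words $[1_X]$.

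Let $LK\in\mathbf{Cat}_\Bbbk$ be the cobar construction $\Omega K$, localized at the marked elements.

**Lemma 5.1.** *The functor $L$ is symmetric monoidal. A twisting cochain $K\to D$ that sends marked elements to isomorphisms induces a map $LK\to D$, naturally and compatibly with tensor products. In particular there is a map $L(BC)\to C$, and it is an equivalence.*

*Proof.* There is a symmetric oplax structure $\Omega(K\otimes K')\to\Omega K\otimes\Omega K'$, given by the twisting cochain $\tau\otimes\varepsilon+\varepsilon\otimes\tau'$. Here $\tau,\tau'$ are the universal twisting cochains and $\varepsilon$ is the counit.

The complex $\Omega K$ is the normalization of the cosimplicial complex of composable tensors in $K$, and this map is the Eilenberg–Zilber map. On each piece of the auxiliary grading the cobar length is bounded, so the map is a quasi-isomorphism there. The associated filtration is bounded below and exhaustive, so the map is a quasi-equivalence.

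Localization is the reflection from marked dg categories onto those in which exactly the equivalences are marked. It is compatible with tensor products, because $\mathbf{Cat}_\Bbbk$ is closed and invertibility of a natural transformation is detected on objects. It is therefore symmetric monoidal [Lu, Proposition 2.2.1.9]. The second assertion follows from the universal properties of $\Omega$ and of localization.

Finally, $\Omega BC$ is quasi-equivalent to $C$ with new identities adjoined. The old identities become idempotents, which split every module into a unital $C$-module and a module on which $C$ acts by zero. Inverting them leaves $C$. ∎

**Proposition 5.2.** *Every n-Poisson category $C$ gives, functorially, an $A$-algebra $Q(C)$ in $\mathbf{Cat}_\Bbbk$. Its restriction to $\mathrm{Com}$ is the symmetric monoidal category $C$. On cohomology, $t_{ij}$ acts by $t_2(X_i,X_j)$.*

*Proof.* We first identify $L\mathcal P$ with $A$. The reduced bar constructions of the $A(r)$ form a Hopf operad under shuffles. Send $l_2$ to $[t_{12}]$ and $l_p$ to zero for $p\ge3$. The Leibniz relation holds. The image of $J_3$ is primitive and of bar length two, hence zero. So we have a map of dg Hopf operads.

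Its twisting cochains give an operad map $L\mathcal P\to A$. In each arity this is the composite $\Omega\mathcal P(r)\to\Omega e_n(r)\to A(r)$. The first map is a quasi-isomorphism weight by weight, and the second is one by (K).

Next we deal with the fact that $\otimes$ is not strictly commutative. Let $C_m$ be the dg category whose objects are chains of symmetries $X^0\to\cdots\to X^m$, and whose morphisms are strictly commuting ladders. Then $C_\bullet$ is a simplicial dg category, and all its structure maps are equivalences.

Let $\mathcal E_m(r)=\mathfrak S_r^{\,m+1}$ be the Barratt–Eccles operad, regarded as a discrete cocategory. Define
$$\mathcal P(r)\otimes\mathcal E_m(r)\otimes(BC_m)^{\otimes r}\to BC_m$$
as follows. On objects, $(\sigma_0,\dots,\sigma_m)$ tensors the $j$-th terms in the order $\sigma_j$ and joins the results by the evident symmetries. The $j$-th component of the corestriction is the cochain of Proposition 4.4, evaluated on the $j$-th components of the words and conjugated into the order $\sigma_j$. Equivariance says exactly that these components form a commuting ladder.

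The cocategory, operad and simplicial identities can be checked on objects and on each component. There they hold by Proposition 4.4 and the definition of the $\mathfrak S_r$-action on $\mathcal H(r)$.

Now apply $L$ and take geometric realizations. Since $|\mathcal E_\bullet(r)|$ is contractible, the operad becomes $L\mathcal P\simeq A$. The algebra becomes $|C_\bullet|\simeq C$. Restricting to $\mathrm{Com}\subset\mathcal P$ gives the usual Barratt–Eccles action of a permutative category. The action of $t_{ij}$ is read off at $m=0$. ∎

**Lemma 5.3.** *For n ≥ 3, the linearization $\Bbbk[E_n]$ is equivalent to $A_n$ as an operad in $\mathbf{Cat}_\Bbbk$.*

*Proof.* Let $\mathfrak t=\mathfrak t_n$ over $\mathbb Q$, and let $\Lambda_m$ be the polynomial forms on the $m$-simplex. By [FW, Theorem B], a model of the unitary operad $E_n$ maps by a rational equivalence to the simplicial operad $\mathrm{MC}(\mathfrak t\otimes\Lambda_\bullet)$.

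The simplicial group $\exp(\mathfrak t\otimes\Lambda_\bullet)^0$ is contractible. By the Poincaré lemma and nilpotence, it acts transitively on the Maurer–Cartan elements. The stabilizer of zero is $G_\bullet=\exp Z^0(\mathfrak t\otimes\Lambda_\bullet)$. The Borel construction then gives an equivalence of operads $\mathrm{MC}(\mathfrak t\otimes\Lambda_\bullet)\simeq BG_\bullet$, where $BG_\bullet$ is the classifying space.

The exponential defines operad maps $\Bbbk[G_m]\to A\otimes\Lambda_m$. Realizing them gives $\Bbbk[E_n]\to A$. In each arity this induces an algebra map $H_*(G;\Bbbk)\to A(r)$. It hits $t_{ij}$, using the class of $\exp(t_{ij}\otimes\omega)$ for a volume form $\omega$ on $\Delta^{n-2}$, so it is surjective. Since $\pi_*G\cong\mathfrak t$, the Milnor–Moore theorem shows that both sides have the same finite dimension in each degree. ∎

We rescale this equivalence so that the fundamental class of $E_n(2)$ corresponds to $t_{12}$.

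**Proof of Theorem A(1).** For n ≥ 3, restrict $Q(C)[h]$ along
$$\Bbbk[E_n]\to A\to A[h],$$
where the second map is $t_{ij}\mapsto ht_{ij}$.

For n = 2, the operad $\mathrm{PaB}$ of parenthesized braids is a model of $E_2$. The associator defines an operad map $\Bbbk[\mathrm{PaB}]\to\hat A$ to the weight completion of $A$. It sends the crossing to $e^{t_{12}/2}$ and the reassociation to $\Phi(t_{12},t_{23})$ ([BN]; [F2, Chapters I.6 and I.10]). Compose it with $\hat A\to A[h]/h^N$, $t_{ij}\mapsto ht_{ij}$, and restrict.

In both cases the map factors through $\mathrm{Com}$ modulo $h$, so we obtain a deformation of $C$. The remaining assertions follow from Proposition 5.2. ∎

## 6. Rectification

Theorem A(2) follows from Lemma 5.3 and the next result.

**Theorem 6.1.** *For all n ≥ 2, the functor $Q:\mathbf{Pois}_{n,S}(R)\to\mathbf{Alg}_{A,S}(R)$ is an equivalence.*

### Step 1: reduction to free objects

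Both sides have a forgetful functor to families of complexes indexed by pairs of words in $S$, given by the Hom complexes. The functor $Q$ commutes with these. Both forgetful functors are conservative, preserve sifted colimits and have left adjoints.

- Poisson $S$-PROPs are the algebras over a coloured dg operad in characteristic zero, so [Hi] applies. Cofibrant algebras have cofibrant Hom complexes, so $Q$ is defined on them.
- For $A$-algebras, sifted colimits are computed in dg categories with a fixed set of objects, hence on Hom complexes. The left adjoint $\mathrm{Fr}_A$ attaches free morphisms to the free $A$-algebra on $S$.

By [Lu, Corollary 4.7.3.16], it suffices to show that the comparison
$$\phi:\mathrm{Fr}_A(W)\to Q(\mathrm{Fr}_{\rm Pois}(W))$$
is an equivalence for every family $W$.

Both sides preserve sifted colimits and commute with base change. Every family of $R$-complexes is a geometric realization of families induced from $\Bbbk$. So we may assume that $R=\Bbbk$ and that $W$ has zero differential.

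### Step 2: the free Poisson category

Let $\Sigma$ be the $S$-PROP spanned by the permutations. Its bimodules form a symmetric monoidal category under Day convolution, that is, induction along concatenation of words. Identify $W$ with the free bimodule it generates. Let $\Bbbk S$ be the bimodule with one basis vector in each position $(x,x)$, for $x\in S$. Note that $\mathrm{Sym}(\Bbbk S)=\Sigma$.

Put $Z=\Bbbk S\oplus sW$, and define $V$ by
$$\mathcal F(Z)=\Bbbk S\oplus sV .$$
Let $C$ be the free graded $S$-PROP on $V$. Its morphisms are spanned by directed acyclic graphs with $S$-coloured edges and $V$-decorated vertices. We claim that $C$ underlies $\mathrm{Fr}_{\rm Pois}(W)$.

Every bimodule map $(\Bbbk S\oplus sV)^{\otimes p}\to sC$ extends uniquely to a multiderivation. Uniqueness follows from (M1) and (M2). For existence, choose one vertex in each morphism argument and one letter in each object argument. In the disjoint union of the arguments, replace the chosen items by the given value on them, and sum over all choices. The resulting graphs are acyclic because the arguments are disjoint.

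Extend the operations $l_p$ of $\mathcal F(Z)$ in this way to multiderivations $t_p$. Define a derivation $d$ recursively. Put $dW=0$, and define $d$ on a generator $l_p(z_1,\dots,z_p)$ by requiring (4.1) to hold at $(z_1,\dots,z_p)$.

The left side of (4.1) is itself a multiderivation, as we now check. Both $d$ and $\delta$ act on the graded operad $\mathcal H$ by derivations that kill $\mu_2$, and they anticommute. So $dt_p$ and $\delta t_p$ are multiderivations. By Proposition 4.4, the quadratic sum is the image of $J_p$, so it satisfies (M2). It vanishes on words of length at least two. So does its image under $\delta$, which is a sum of substitutions involving $t$ and $\delta t$.

The left side of (4.1) vanishes on generators, so it vanishes identically. Apply $d+\delta$ to (4.1) and substitute (4.1) again. The cubic terms cancel, exactly as in the identity $d^2=0$ in $\mathcal F$. What remains says that the derivation $d^2$ commutes with every $t_p$. It kills $W$, so $d^2=0$.

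A chain map from $W$ to a Poisson $S$-PROP extends uniquely to $V$ by means of the brackets, and then to $C$. The extension preserves brackets because it does so on generators. It preserves $d$ by the recursion. This proves the claim.

### Step 3: its bar complex

Give $W$ weight 1 and $l_p$ weight $p-1$. Then $C=\Sigma\oplus\bar C$, with $\bar C$ in positive weights. Let
$$\mathbf B=\bigoplus_{j\ge0}(s\bar C)^{\otimes_\Sigma j}$$
be the normalized bar complex relative to $\Sigma$. Since $\Sigma$ is semisimple, $\mathbf B$ is a quasi-isomorphic quotient of the two-sided bar complex $\Sigma\otimes BC\otimes\Sigma$.

The operations of Proposition 4.4 descend to $\mathbf B$, because the brackets are equivariant and vanish on identity morphisms. So $\mathbf B$ is a $\mathcal P$-algebra in bimodules. The cycles $1_x$ and $[w]$ define a map
$$\psi:\mathcal P(Z)=\mathrm{Sym}(\Bbbk S\oplus sV)\to\mathbf B .$$

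**Claim.** *The map $\psi$ is a quasi-isomorphism.*

Filter the target by the number of vertices, and the source by the number of factors from $sV$. These filtrations are finite in each weight. By induction on brackets, $\psi(sv)$ equals $[v]$ plus terms with at least two vertices. So the associated graded map sends a product of generators to their shuffle product.

For a fixed number of vertices, filter further by bar length. This removes the internal differential of $V$. The target then splits over graphs $\Gamma$, up to coinvariants by the finite groups $\mathrm{Aut}\,\Gamma$.

Let $P$ be the poset of vertices of $\Gamma$. We may assume it is nonempty. The summand for $\Gamma$ is its space of decorations, tensored with the complex spanned by chains of order ideals
$$\varnothing=I_0\subsetneq I_1\subsetneq\dots\subsetneq I_j=P.$$
Up to a shift, this is the reduced chain complex of the poset of nonempty proper ideals of $P$.

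Let $P_0$ be the set of minimal vertices. If $P_0\ne P$, then the inclusions $I\supseteq I\cap P_0\subseteq P_0$ contract this poset. If $P_0=P$, the poset is a sphere. Its reduced homology is spanned by the alternating sum of maximal chains, which is the shuffle product.

The graphs with $P_0=P$ are those without internal edges, and they index the summands of $\mathrm{Sym}(\Bbbk S\oplus sV)$. This proves the claim. Hence $H^*\mathbf B$ is the free $e_n$-algebra on $Z$.

### Step 4: comparison

Give $t_{ij}\in A$ weight 1. All the constructions above respect weights, so $\phi$ is a map of weight-graded $A$-algebras. Taking the weight zero part and forgetting weights both preserve tensor products and colimits. In particular, both sides of $\phi$ have weight zero part $\Sigma$, and both project onto it.

For a dg category $D$ over $\Sigma$, put
$$\beta D=\Sigma\otimes^{\mathbb L}_D\Sigma .$$
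The shuffle maps make $\beta$ a symmetric monoidal functor to $\Sigma$-bimodules.

It also preserves colimits. Indeed, $\mathbb R\mathrm{Hom}(\beta D,M)$ is the complex of natural transformations between the two functors $D\to\mathrm{Mod}\,\Sigma$ defined by the bimodules $\Sigma$ and $M$. This turns colimits in $D$ into limits.

So $\beta$ takes $A$-algebras to $\beta A$-algebras, and preserves free algebras and pushouts. By (K), $H^*\beta A=e_n$.

*The source.* The algebra $\mathrm{Fr}_A(W)$ is obtained from the free algebra on $S$ by a pushout. The pushout is along the free $A$-algebra maps on the inclusions $\{0,1\}\subset\{0\xrightarrow{w}1\}$, one for each generator $w$. On such an inclusion, $\beta$ adds a direct summand, the free bimodule on $sw$. Hence $H^*\beta\,\mathrm{Fr}_A(W)$ is the free $e_n$-algebra on $Z$.

*The target.* Let $K$ be a marked cocategory with a twisting cochain to $\Sigma$ that inverts the marked elements. Localization does not change $\beta$, by the description in terms of natural transformations. The bimodule resolution $\Omega K\otimes K\otimes\Omega K$ therefore identifies $\beta LK$ with the twisted tensor product $\Sigma\otimes K\otimes\Sigma$. This identification is natural and compatible with tensor products.

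The structure maps of $Q(C)$ are obtained by applying $L$ to $\mathcal P(r)\otimes BC^{\otimes r}\to BC$. So $H^*\beta Q(C)=H^*\mathbf B$ as $e_n$-algebras. By Step 3, this is also free on $Z$.

The map $\beta\phi$ matches the generators, so it is an equivalence.

Finally, suppose that $\phi$ is an equivalence in weights below $m$. For either side $D$, filter the weight $m$ part of $\beta D$ by bar length. The length one piece is $sD_m$, and the longer pieces involve only smaller weights. So $\phi$ is an equivalence in weight $m$. Induction on $m$ completes the proof of Theorem 6.1. ∎

## 7. Braided deformations

Let n = 2. Call a functor $K\to K'$ of dg categories over $\Bbbk$ a *homology equivalence* if it is essentially surjective, respects given augmentations to $\Bbbk$, and induces an equivalence
$$\Bbbk\otimes^{\mathbb L}_K\Bbbk\simeq\Bbbk\otimes^{\mathbb L}_{K'}\Bbbk.$$
Homology equivalences are closed under tensor products.

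**Lemma 7.1.** *The operad maps $\Bbbk[\mathrm{PaB}]\to\hat A\leftarrow A$ are homology equivalences in each arity.*

*Proof.* The coalgebra $e_2(r)$ is finite-dimensional. So $\hat A(r)\otimes e_2(r)$ is the product of the weight components of the Koszul complex, and it is a free resolution of $\Bbbk$ over $\hat A(r)$. This handles the second map, and gives
$$\mathrm{Ext}_{\hat A(r)}(\Bbbk,\Bbbk)\cong H^*(\mathrm{Conf}_r\mathbb R^2).$$

The first map sends the standard pure braid generators to $1+t_{ij}+\cdots$. The induced algebra map from this Ext algebra to the cohomology of the pure braid group is therefore bijective in degree one. The configuration space is aspherical, and its cohomology is generated in degree one. So this is a surjection between algebras of the same finite dimension, hence an isomorphism. ∎

**Lemma 7.2.** *Let $P\to P'$ be a map of operads in $\mathbf{Cat}_\Bbbk$ over $\mathrm{Com}$ that is a homology equivalence in each arity. Let $C$ be symmetric monoidal, and let $R$ be Artin local with residue field $\Bbbk$. Then restriction identifies the spaces of deformations of $C$ over $R$ as a $P'$-algebra and as a $P$-algebra.*

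*Proof.* Work over a fixed deformation $D$ of the underlying dg category. We must compare the spaces of lifts of $P\to\mathrm{End}(C)$ and of $P'\to\mathrm{End}(C)$ to $\mathrm{End}_R(D)$.

Resolve $P$ and $P'$ by free operads, using the monadic bar resolution. The two spaces become limits, over the same diagram, of spaces of $R$-linear lifts to $D$ of functors
$$K\otimes T\to T\to C .$$
Here $T=D^{\otimes r}$, and $K$ is a tensor product of components of the operad. So it suffices to show that each such lifting space is unchanged by a homology equivalence $K\to K'$.

We may assume that $K\to K'$ is bijective on objects. Factor $R\to\Bbbk$ into extensions with kernel $\Bbbk$. This factors $D\to C$ into square-zero extensions whose kernel is the bimodule $C$.

At each stage, the problem of extending a lift from $K\otimes T$ to $K'\otimes T$ is controlled by the complex of relative derivations with values in $C$. Up to a shift, this complex is the fibre of the restriction map of Hochschild complexes
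$$\mathrm{HH}_R(K'\otimes T,C)\to\mathrm{HH}_R(K\otimes T,C).$$
Since $K$ acts on $C$ through its augmentation,
$$\mathrm{HH}_R(K\otimes T,C)\simeq\mathbb R\mathrm{Hom}_\Bbbk\big(\Bbbk\otimes^{\mathbb L}_K\Bbbk,\ \mathrm{HH}_R(T,C)\big),$$
and likewise for $K'$. So the fibre is acyclic, and every space of extensions is contractible. ∎

**Proof of Theorem A(3).** By Lemmas 7.1 and 7.2, the deformations of $C$ as an $E_2$-algebra, as an $\hat A$-algebra and as an $A$-algebra form equivalent spaces. These equivalences preserve the underlying dg category and the tensor products of objects. They therefore preserve the generating family $S$. Theorem 6.1, over $R$ and over $\Bbbk$, identifies the last space with the space of Poisson deformations of $(C,0)$.

For $R=\Bbbk[h]/h^N$, the brackets $h^{p-1}t_p$ arise by rescaling $\mathcal P$ by weight. Under $L\mathcal P\simeq A$, this rescaling is $t_{ij}\mapsto ht_{ij}$. It extends to $\hat A$, and its restriction to $\mathrm{PaB}$ gives the deformation constructed in part (1). ∎
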